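\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\qed}{\hfill $\Box$ \medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title{Normal approximation for the folding free energy of random RNA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the free energy of the secondary structures of a random RNA strand of length $n$, that is, of the non-crossing partial matchings of $n$ sites with random pairing energies. This quantity is known to obey a law of large numbers. Our main result is a central limit theorem, valid at every temperature including zero, when the pairing energy is an arbitrary function of the two letters plus an independent Gaussian term of any positive variance. This includes the Gaussian model of Bundschuh and Hwa. Without the Gaussian term the theorem can fail. In that case we prove that the mean is within $O(\sqrt n)$ of a linear function, which is sharp, and that the variance in the four-letter Watson--Crick model is of exact order $n$. Asymptotic normality for that model remains open. The proofs use an upper bound built by the averaging method of Aizenman and Wehr, a convexity argument, and the Efron--Stein inequality.
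\end{abstract}

\section{Introduction}

This paper concerns the fluctuations of the random variable
\begin{equation}
F_n = \frac{1}{\beta} \log \sum_{S} \exp\Big( \beta \sum_{(i,j) \in S} \eps_{ij} \Big) \label{Fn}
\end{equation}
for large $n$. The sum is over the non-crossing partial matchings $S$ of $[n] = \{1,\dots,n\}$, the weights $\eps_{ij}$ are random, and $\beta \in (0,\infty]$ is fixed. For $\beta = \infty$ we read (\ref{Fn}) as the maximum over $S$ of $\sum_{(i,j) \in S} \eps_{ij}$.

This is the basic model of RNA folding \cite{NJ, Mc, BH}. The sites are the nucleotides of a strand, $S$ is a secondary structure, and $\eps_{ij}$ is the energy released when $i$ binds to $j$. Up to sign, $F_n$ is the free energy at inverse temperature $\beta$, and for $\beta = \infty$ it is the energy of the optimal fold. Its distribution matters in practice. One way to search a genome for structural RNA is to compare the folding energy of a candidate with that of random strands, in units of the standard deviation \cite{CFKK}, and a normal law is fitted to the latter on empirical grounds \cite{Wa}. In statistical physics, (\ref{Fn}) is studied as a disordered system which is expected to have a glass phase at low temperature \cite{BH, KMM, LW}.

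By superadditivity, $F_n/n$ converges to a constant $\gamma$, and concentration inequalities show that the variance of $F_n$ is $O(n)$. We will show that $(F_n - \gamma n)/\sqrt n$ is asymptotically normal as soon as the energies have a Gaussian component. No assumption is made about the temperature or about decay of correlations. We begin with the definition of the model.

\subsection*{The random pairing energies}

Let $\mathcal{A}$ be a finite alphabet, and let $X = (X_i)_{i \in \Zm}$ be independent and identically distributed letters in $\mathcal{A}$. Let $g = (g_{ij})_{i<j}$ be independent standard normal variables, independent of $X$. Given a function $W : \mathcal{A}^2 \to \Rm$ and a number $\kappa \geq 0$, we set
\begin{equation}
\eps_{ij} = W(X_i,X_j) + \kappa g_{ij}, \qquad w = \max |W|. \label{epsdef}
\end{equation}
For $A \subset \Zm$, the $\sigma$-algebra generated by the $X_i$ and $g_{ij}$ with $i,j \in A$ is denoted by $\cF_A$. Disjoint sets give independent $\sigma$-algebras.

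Here are two examples. If $W$ is constant and $\kappa > 0$, the energies are independent Gaussian variables. This is the \emph{Gaussian model} of Bundschuh and Hwa \cite{BH}, on which the field theory of L\"assig and Wiese \cite{LW} is based.

In the \emph{Watson--Crick model}, $\kappa = 0$ and the letters are uniformly distributed on an alphabet made of $r$ complementary pairs. We take $W = 1$ for complementary letters and $W = -1$ otherwise. The case $r = 2$, with the pairs AU and GC, is the sequence disorder model of \cite{BH}. Energies of the mixed form (\ref{epsdef}) arise when independent noise is added to a sequence model in order to break ties, as is done with uniform noise in \cite{KMM}.

\subsection*{The free energy}

Fix an integer $s \geq 0$, the minimal size of a hairpin loop. The usual choices are $s=0$ and $s=3$. A \emph{structure} on a finite set $A \subset \Zm$ is a set $S$ of pairs $(i,j)$, with $i<j$ in $A$, such that
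\begin{itemize}
\item no site belongs to two pairs;
\item there are no pairs $(i,j)$ and $(k,l)$ with $i<k<j<l$;
\item for each pair $(i,j)$, at least $s$ sites of $A$ lie strictly between $i$ and $j$.
\end{itemize}
Let $\mathcal{S}(A)$ be the set of structures on $A$, including the empty one. We define
\[
H(S) = \sum_{(i,j) \in S} \eps_{ij}, \qquad F(A) = \frac{1}{\beta} \log \sum_{S \in \mathcal{S}(A)} e^{\beta H(S)},
\]
with $F(A) = \max_S H(S)$ and $\beta^{-1} = 0$ if $\beta = \infty$. Thus $F(A) \geq 0$. We write $F_n = F([n])$ and $m_n = \E[F_n]$. The joint law of the variables $F(B)$, $B \subset A$, is unchanged if the sites of $A$ are relabeled in increasing order. In particular $\E[F(A)] = m_{|A|}$.

A structure is determined by marking each site as unpaired, as a left end, or as a right end. Hence $|\mathcal{S}([n])| \leq 3^n$, and the usual bound for a maximum of Gaussian variables gives $m_n = O(n)$. Placing two structures side by side shows that $m_n$ is superadditive. We may therefore define
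\begin{equation}
\gamma = \lim_{n \to \infty} \frac{m_n}{n} = \sup_{n} \frac{m_n}{n}, \qquad \delta_n = \gamma n - m_n. \label{gammadef}
\end{equation}
The sequence $\delta_n$ is subadditive, $0 \leq \delta_n \leq \gamma n$, and $\delta_n = o(n)$.

\subsection*{Main results}

In both theorems the alphabet, the law of the letters, the function $W$, the integer $s$ and the parameter $\beta \in (0,\infty]$ are arbitrary.

\begin{theo} \label{theo:clt}
Let $\kappa > 0$. There is a constant $\sigma > 0$ such that, as $n \to \infty$,
\[
m_n = \gamma n + o(\sqrt n), \qquad \frac{\Var(F_n)}{n} \to \sigma^2, \qquad \frac{F_n - \gamma n}{\sqrt n} \to N(0,\sigma^2) \quad \text{in law}.
\]
\end{theo}

The second theorem also allows purely discrete disorder.

\begin{theo} \label{theo:general}
Let $\kappa \geq 0$.
\begin{itemize}
\item[(i)] There is a constant $C$ such that $0 \leq \gamma n - m_n \leq C \sqrt n$ for all $n$.
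\item[(ii)] Suppose that
\begin{equation}
\Pm(F_l > \gamma l) > 0 \quad \text{for some } l \geq 1. \label{nondeg}
\end{equation}
Then there are constants $c, C > 0$ such that $cn \leq \Var(F_n) \leq Cn$ for all large $n$.
\item[(iii)] The sequence $(F_n - \gamma n)/\sqrt n$ converges in law to a centered normal variable, possibly degenerate, if and only if $m_{2n} - 2m_n = o(\sqrt n)$.
\end{itemize}
\end{theo}

Condition (\ref{nondeg}) says that some finite strand folds better, per site, than a long typical one.

\begin{cor} \label{cor:WC}
In the Watson--Crick model with $r \geq 2$, the variance of $F_n$ is of exact order $n$, for every $s \geq 0$ and every $\beta \in (0,\infty]$.
\end{cor}

In that model $\E[F_n \mid X_i]$ is constant by symmetry, so projecting onto single letters gives no lower bound on the variance. When $s = 0$ and $\beta = \infty$, the number $n - 2F_n$ of unpaired sites is the length of $X_1 \cdots X_n$ in the conjugation-invariant word norm of the free group of rank $r$ (see \cite{GK}). So this norm fluctuates on exactly the scale $\sqrt n$ along a simple random walk.

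The hypothesis $\kappa > 0$ cannot be dropped from Theorem \ref{theo:clt}. Take the Watson--Crick model with $r = 1$, $s = 0$ and $\beta = \infty$. Adjacent complementary letters can be paired and removed until only one kind of letter is left. Hence $F_n = \frac12(n - |N_A - N_U|)$, where $N_A$ and $N_U$ are the letter counts. It follows that $(F_n - \gamma n)/\sqrt n$ converges in law to $-|Y|/2$ with $Y$ standard normal, and that $\gamma n - m_n \sim \sqrt{n/(2\pi)}$. This also shows that Theorem \ref{theo:general}(i) is sharp.

We do not prove a central limit theorem for the four-letter model with $\kappa = 0$. Theorem \ref{theo:general}(iii) reduces that question to an estimate of $m_{2n} - 2m_n$, the mean cost of forbidding pairs between the two halves of a strand. This is essentially the pinching free energy of \cite{BH}, which appears in simulations to grow only logarithmically. We also obtain no rate of convergence in Theorem \ref{theo:clt}.

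The closest earlier work is that of Gadgil and Krishnapur \cite{GK}, on the Watson--Crick model with $s=0$ and $\beta = \infty$. They proved that the mean fraction of unpaired sites has a positive limit for $r \geq 2$, and they gave a concentration inequality which implies the upper bound in Corollary \ref{cor:WC}. First-order asymptotics for related models are due to Xiong and Waterman \cite{XW} and to Clote, Kranakis, Krizanc and Stacho \cite{CKKS}. Central limit theorems are known for statistics of a uniformly chosen structure, as in \cite{JR}, but there the energies are not random. We are not aware of an earlier limit law for $F_n$ in the Gaussian model, or of a linear lower bound for its variance in the four-letter model. For comparison, Chatterjee \cite{Ch} proved a central limit theorem at all temperatures for the free energy of the random field Ising model. His proof uses the FKG inequality, for which we have no substitute here.

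Our starting point is that a word can be folded on its own and then spliced into any other strand. So $F_n$ is at most the free energy gained by inserting the word into a much longer strand. Averaging this gain gives an upper bound $\gamma n + \Psi_n$, in which $\Psi_n$ is asymptotically normal. The construction of $\Psi_n$ and its normality follow Aizenman and Wehr \cite{AW}, and the resulting decomposition is analogous to Kingman's decomposition of a subadditive process \cite{Ki}. The gap in the upper bound is nonnegative and has mean $\delta_n$. We prove $\delta_n = O(\sqrt n)$ by refining the argument with which Alexander \cite{Al} obtained the rate $O(\sqrt{n \log n})$ for longest common subsequences. This bound is still of the same order as the fluctuations. The further gain comes from convexity in $g$: a convex function which stays below a nearly affine function cannot have a very different slope.

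Section \ref{sec:normal} contains the probabilistic tools, including this convexity estimate. Section \ref{sec:determ} gives three deterministic inequalities for $F$. The theorems are proved in Section \ref{sec:main}, except for two bounds on $\delta_n$, which are postponed to Section \ref{sec:mean}.

All intervals below are finite intervals of integers, and $\|\cdot\|_2$ is the norm of $L^2(\Pm)$. The letter $C$ stands for constants that depend only on the parameters of the model.

\section{Normal approximation and variance bounds} \label{sec:normal}

Let $A \subset \Zm$ be finite. We call a function $f$ of $(X_i, g_{ij})_{i,j \in A}$ \emph{regular on $A$} if changing one letter changes $f$ by at most $2w$, and if $f$ is $\kappa |A|^{1/2}$-Lipschitz in $g$ for the Euclidean norm. A structure has at most one pair containing a given site, and at most $|A|$ pairs inside $A$. Therefore $F(A)$ is regular on $A$. So is $F(J)$ for any $J \supset A$, when the remaining variables are fixed or integrated out.

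Gaussian concentration given $X$, followed by the bounded differences inequality for $\E[f \mid X]$, gives the following standard bounds.

\begin{lem}[See \cite{BLM}, Theorems 5.5 and 6.2 and Section 2.5] \label{lem:conc}
Let $f_1,\dots,f_L$ each be regular on a set of at most $n$ sites. Then $\log \E[e^{t(f_l - \E f_l)}] \leq (w^2 + \kappa^2) n t^2/2$ for all $t \in \Rm$. Consequently,
\[
\Var(f_l) \leq Cn, \qquad \E\big[ \max_{l \leq L} (f_l - \E f_l)_+ \big] \leq C \sqrt{n \log(L+1)}.
\]
\end{lem}

Let $X'$ be an independent copy of $X$, and let $\Delta_i f$ be the change in $f$ when $X_i$ is replaced by $X_i'$. Note that $\E[(\Delta_i f)^2] \leq 2\E[f^2]$.

\begin{lem}[Efron--Stein inequality \cite{ES, St}] \label{lem:ES}
If $f$ is a function of $X_1,\dots,X_n$, then
\[
\Var(f) \leq \frac12 \sum_{i=1}^n \E[(\Delta_i f)^2].
\]
\end{lem}

A family $(\Psi_I)$ of random variables indexed by intervals will be called \emph{consistent} if it has the following properties. Each $\Psi_I$ is centered and $\cF_I$-measurable, its law depends only on $|I|$, and
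\[
\E[\Psi_I^2] \leq C|I|, \qquad \E[\Psi_J \mid \cF_I] = \Psi_I \quad \text{for } I \subset J.
\]
We write $\Psi_n = \Psi_{[n]}$ and $v_n = \E[\Psi_n^2]$. For an integer $b \geq 1$, we also introduce the block sum
\[
\Sigma_{n,b} = \sum_{l=1}^{\lfloor n/b \rfloor} \Psi_{[(l-1)b+1,\, lb]}.
\]
The next lemma is a one-dimensional form of the central limit theorem used in \cite{AW}.

\begin{lem} \label{lem:consistent}
Let $(\Psi_I)$ be consistent. If $I_1,\dots,I_p$ are disjoint subintervals of $I$, then
\begin{equation}
\Big\| \Psi_I - \sum_{l=1}^p \Psi_{I_l} \Big\|_2^2 = v_{|I|} - \sum_{l=1}^p v_{|I_l|}. \label{pyth}
\end{equation}
The ratio $v_n/n$ converges to $\sigma^2 := \sup_n v_n/n$, and $\Psi_n/\sqrt n \to N(0,\sigma^2)$ in law. Moreover,
\begin{equation}
\alpha_b := \lim_{n \to \infty} n^{-1/2} \| \Psi_n - \Sigma_{n,b} \|_2 \to 0 \quad \text{as } b \to \infty. \label{alphab}
\end{equation}
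\end{lem}

\noindent {\bf Proof:} The variables $\Psi_{I_l}$ are independent and centered, and $\E[\Psi_I \Psi_{I_l}] = v_{|I_l|}$ by consistency. This gives (\ref{pyth}). Hence $v_n$ is superadditive, and $v_n/n$ converges to its supremum. By (\ref{pyth}) again, $\alpha_b^2 = \sigma^2 - v_b/b$, which proves (\ref{alphab}). For fixed $b$, the classical central limit theorem shows that $\Sigma_{n,b}/\sqrt n \to N(0,v_b/b)$ in law. Letting $b \to \infty$ and using (\ref{alphab}) completes the proof. \qed

The last tool is the convexity estimate. Its useful feature is that the mean gap $\E[h-f]$ is divided by a parameter $K$ which we are free to take large.

\begin{lem} \label{lem:convex}
Equip $\Rm^d$ with the standard Gaussian measure. Let $f$ and $h$ be $L$-Lipschitz functions on $\Rm^d$. Suppose that $f$ is convex, and that $h$ is a sum of $\ell$-Lipschitz functions of disjoint sets of coordinates. If $f \leq h + V$ almost everywhere, with $V \in L^2$, then
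\begin{equation}
\Var(f-h) \leq 4L^2 \tau + \frac{2L}{K} \left( \E[h-f] + e^{K^2/(2\tau)} \|V\|_2 + \frac{K^2 \ell}{2\sqrt \tau} \right) \label{convexbound}
\end{equation}
for all $K > 0$ and $\tau \in (0,1)$.
\end{lem}

\noindent {\bf Proof:} Let $\xi$ be a standard Gaussian vector, let $\phi = f-h$, and write $P_t \phi(y) = \E[\phi(y + \sqrt t\, \xi)]$. It\^o's formula for the martingale $P_{1-t}\phi(B_t)$, where $B$ is a Brownian motion, gives
\begin{equation}
\Var(\phi) = \int_0^1 \E\big[ |\nabla P_t \phi(\sqrt{1-t}\, \xi)|^2 \big] \,dt. \label{varid}
\end{equation}
Also, $|\nabla P_t \phi| \leq 2L$ everywhere.

Fix $t \in [\tau,1]$. If $\psi$ is $\ell$-Lipschitz and $u$ is a unit vector, then
\[
|\partial_u^2 P_t \psi(y)| = t^{-1/2} \big| \E[ (u \cdot \xi)\, \partial_u \psi(y + \sqrt t\, \xi) ] \big| \leq \ell/\sqrt \tau.
\]
The Hessian of $P_t h$ is block diagonal, so its operator norm is also at most $\ell/\sqrt\tau$. The function $P_t f$ is convex. Given $y$, choose a unit vector $u$ with $u \cdot \nabla P_t\phi(y) = |\nabla P_t \phi(y)|$. Taylor's formula yields
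\begin{equation}
P_t\phi(y + Ku) \geq P_t\phi(y) + K |\nabla P_t \phi(y)| - \frac{K^2\ell}{2\sqrt\tau}. \label{lower}
\end{equation}
On the other hand, $\phi \leq |V|$. Shifting the Gaussian variable and applying the Cauchy--Schwarz inequality, we find
\begin{equation}
P_t \phi(y + Ku) \leq \E\Big[ |V(y + \sqrt t\, \xi)| \exp\Big( \frac{K u\cdot \xi}{\sqrt t} - \frac{K^2}{2t} \Big) \Big] \leq e^{K^2/(2\tau)} \big( P_t(V^2)(y) \big)^{1/2}. \label{upper}
\end{equation}
Together, (\ref{lower}) and (\ref{upper}) give a pointwise inequality which does not involve $u$. We set $y = \sqrt{1-t}\,\xi$ in it and take expectations, to obtain
\[
K\, \E\big[ |\nabla P_t\phi(\sqrt{1-t}\,\xi)| \big] \leq \E[h-f] + e^{K^2/(2\tau)} \|V\|_2 + \frac{K^2\ell}{2\sqrt\tau}.
\]
In (\ref{varid}) we now use $|\nabla P_t\phi|^2 \leq 4L^2$ for $t < \tau$, and $|\nabla P_t\phi|^2 \leq 2L|\nabla P_t\phi|$ for $t \geq \tau$. This gives (\ref{convexbound}). \qed

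\section{Deterministic estimates for the free energy} \label{sec:determ}

The inequalities of this section hold for every choice of the energies $\eps_{ij}$.

\subsection*{Insertion and splitting}

\begin{lem} \label{lem:insert}
For every finite set $A$ and every interval $I$,
\[
F(A) \geq F(A \cap I) + F(A \setminus I).
\]
\end{lem}

\noindent {\bf Proof:} A pair with both ends outside $I$ cannot cross a pair with both ends in $I$. So the union of a structure on $A \cap I$ and a structure on $A \setminus I$ is a structure on $A$. This map is injective, and the energies add. \qed

An approximate converse holds if we may choose the interval. We write $I^\circ$ for the interval $I$ with its first $s$ sites removed, and we set $n_* = 48(s+1)$.

\begin{lem} \label{lem:split}
For $n \geq n_*$,
\[
F_n \leq \max_I \big( F(I) + F([n] \setminus I^\circ) \big) + 2\beta^{-1} \log n,
\]
where the maximum is over the intervals $I \subset [n]$ with $n/3 \leq |I| \leq 2n/3$.
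\end{lem}

\noindent {\bf Proof:} Given $S \in \mathcal{S}([n])$, call an interval \emph{closed} if no pair of $S$ has exactly one end in it. Let $I = [i,j] \subset [n]$ be a shortest closed interval with $|I| \geq n/3$. If $i$ is unpaired, then $[i+1,j]$ is closed. If $i$ is paired with $j$, then $[i+1,j-1]$ is closed. In these two cases $|I| < n/3 + 2 \leq 2n/3$. Otherwise $i$ is paired with some $l \in (i,j)$. Then $[i,l]$ and $[l+1,j]$ are both closed, and again $|I| \leq 2n/3$.

The pairs of $S$ inside $I$ form a structure on $I$. The other pairs form a structure on $[n] \setminus I^\circ$, since any of them which encloses $I$ still encloses the $s$ sites of $I \setminus I^\circ$. There are at most $n^2$ choices of $I$, and the lemma follows. \qed

\subsection*{Deleting one site}

We use Shearer's inequality \cite{CGFS} for the Shannon entropy $\Ent$. It states that if $S$ is a random subset of a finite set $P$, and every element of $P$ belongs to at least $k$ of the sets $P_1,\dots,P_n$, then $\sum_i \Ent(S \cap P_i) \geq k\, \Ent(S)$.

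\begin{lem} \label{lem:delete}
For every $n \geq 1$,
\begin{equation}
\sum_{i=1}^n \big( F_n - F([n] \setminus \{i\}) \big) \leq (s+2) \big( F_n + \beta^{-1} n \log 3 \big). \label{delete}
\end{equation}
In particular, $m_n - m_{n-1} \leq C$.
\end{lem}

\noindent {\bf Proof:} Let $P$ be the set of pairs that can occur in a structure on $[n]$, and let $P_i$ be the corresponding set for $[n] \setminus \{i\}$. Each element of $P$ is missing from at most $s+2$ of the sets $P_i$. Suppose $\beta < \infty$, and let $S$ have the Gibbs distribution on $\mathcal{S}([n])$, with expectation $\langle \cdot \rangle$. By the Gibbs variational principle,
\[
F_n = \langle H(S) \rangle + \beta^{-1} \Ent(S), \qquad F([n] \setminus \{i\}) \geq \langle H(S \cap P_i) \rangle + \beta^{-1} \Ent(S \cap P_i).
\]
The pairs of $S$ with positive energy form a structure, so their total energy is at most $F_n$. Hence $\sum_i (H(S) - H(S \cap P_i)) \leq (s+2)F_n$. By Shearer's inequality,
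\[
\sum_{i=1}^n \big( \Ent(S) - \Ent(S \cap P_i) \big) \leq (s+2) \Ent(S) \leq (s+2)\, n \log 3.
\]
This proves (\ref{delete}), and the case $\beta = \infty$ follows by taking a limit. The last claim follows on taking expectations, because $m_n \leq \gamma n$. \qed

\section{Application to the folding problem} \label{sec:main}

\subsection*{An asymptotically normal upper bound}

Let $\mathcal{J}_N$ be the family of the $N^2$ intervals $[x,y]$ with $-2N < x \leq -N$ and $N \leq y < 2N$. For an interval $I \subset [-N,N]$, define
\begin{equation}
\Psi_I^N = \frac{1}{N^2} \sum_{J \in \mathcal{J}_N} \big( \E[F(J) \mid \cF_I] - m_{|J|} \big). \label{PsiN}
\end{equation}

\begin{lem} \label{lem:majorant}
Let $\kappa \geq 0$. Along a subsequence of values of $N$, the variables $\Psi_I^N$ converge in $L^2$ for every interval $I$. The limits $\Psi_I$ are regular on $I$, they form a consistent family, and almost surely
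\begin{equation}
D_I := \gamma |I| + \Psi_I - F(I) \geq 0. \label{Ddef}
\end{equation}
\end{lem}

\noindent {\bf Proof:} Each term of the sum in (\ref{PsiN}) is centered and regular on $I$, and so is $\Psi_I^N$. For fixed $I$, these functions are therefore uniformly Lipschitz in the finitely many variables $g_I = (g_{ij})_{i,j \in I}$, and they are bounded by $C_I(1 + |g_I|)$. The alphabet is finite. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which $\Psi_I^N$ converges pointwise for every $I$. By dominated convergence it also converges in $L^2$.

The limit $\Psi_I$ is centered and regular on $I$, so $\E[\Psi_I^2] \leq C|I|$ by Lemma \ref{lem:conc}. For $I \subset I'$, the identity $\E[\Psi_{I'}^N \mid \cF_I] = \Psi_I^N$ passes to the limit.

Let $\vartheta$ be the shift of all the variables by one site. Then $\Psi_I^N \circ \vartheta$ is given by the formula for $\Psi_{I+1}^N$, with $\mathcal{J}_N$ replaced by its translate. The two families differ in at most $4N$ intervals, so
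\[
\| \Psi_I^N \circ \vartheta - \Psi_{I+1}^N \|_2 \leq C|I|^{1/2}/N.
\]
Thus $\Psi_{I+1} = \Psi_I \circ \vartheta$, and the law of $\Psi_I$ depends only on $|I|$. This proves consistency.

If $I \subset J$, Lemma \ref{lem:insert} gives $F(I) \leq F(J) - F(J \setminus I)$. The last term is independent of $\cF_I$ and has mean $m_{|J|-|I|}$. Conditioning on $\cF_I$, we obtain
\[
F(I) \leq \big( \E[F(J) \mid \cF_I] - m_{|J|} \big) + \gamma|I| - \big( \delta_{|J|} - \delta_{|J|-|I|} \big).
\]
We average this over $J = [x,y] \in \mathcal{J}_N$. For fixed $x$, the sum over $y$ of $\delta_{|J|} - \delta_{|J|-|I|}$ telescopes, and its absolute value is at most $|I| \max_{l \leq 4N} \delta_l = o(N)$. Hence $F(I) \leq \Psi_I^N + \gamma|I| + o(1)$, which proves (\ref{Ddef}). \qed

From now on $(\Psi_I)$ is this family, and $\sigma^2$ is the constant of Lemma \ref{lem:consistent}. With $D_n = D_{[n]}$ we have
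\begin{equation}
F_n - \gamma n = \Psi_n - D_n, \qquad D_n \geq 0, \qquad \E[D_n] = \delta_n. \label{decomp}
\end{equation}
If $\sigma = 0$, then $v_l = 0$ for every $l$, because $\sigma^2 = \sup_l v_l/l$. In that case (\ref{decomp}) gives $F_l \leq \gamma l$ almost surely. Therefore
\begin{equation}
\text{condition (\ref{nondeg}) implies } \sigma > 0. \label{sigmapos}
\end{equation}

\subsection*{Relation to the mean free energy}

By (\ref{decomp}), it remains to control $D_n$. We will need two bounds on its mean. Both hold for all $\kappa \geq 0$, and both are proved in Section \ref{sec:mean}.

\begin{lem} \label{lem:rate}
There is a constant $\Lambda$ such that $\delta_n \leq \Lambda \sqrt n$ for all $n$.
\end{lem}

\begin{lem} \label{lem:smallo}
If $\Var(D_n) = o(n)$, then $\delta_n = o(\sqrt n)$.
\end{lem}

\subsection*{Estimating the variance of $D_n$}

We estimate separately the contributions of the Gaussian variables and of the letters.

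\begin{lem} \label{lem:gauss}
If $\kappa > 0$, then $\E[\Var(D_n \mid X)] = o(n)$.
\end{lem}

\begin{lem} \label{lem:letters}
If $\kappa > 0$, then $\Var(\E[D_n \mid X]) = o(n)$.
\end{lem}

\noindent {\bf Proof of Lemma \ref{lem:gauss}:} Fix $b \geq 1$. We apply Lemma \ref{lem:convex}, conditionally on $X$, with
\[
f = F_n, \qquad h = \gamma n + \Sigma_{n,b}, \qquad V = \Psi_n - \Sigma_{n,b}.
\]
The function $F_n$ is convex in $g$, and $f \leq h + V$ by (\ref{Ddef}). The terms of $\Sigma_{n,b}$ depend on disjoint sets of variables, and each is $\kappa \sqrt b$-Lipschitz. So we may take $\ell = \kappa\sqrt b$ and $L = \kappa \sqrt n$.

Now $D_n = V - (f-h)$ and $\E[h - f] = \delta_n$. Averaging (\ref{convexbound}) over $X$, and using Jensen's inequality for the term containing $V$, we find
\[
\E[\Var(D_n \mid X)] \leq 2\|V\|_2^2 + 8\kappa^2 n \tau + \frac{4\kappa \sqrt n}{K} \left( \delta_n + e^{K^2/(2\tau)} \|V\|_2 + \frac{K^2 \kappa \sqrt b}{2\sqrt\tau} \right).
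\]
By Lemma \ref{lem:rate} and (\ref{alphab}),
\[
\limsup_{n \to \infty} \frac{\E[\Var(D_n \mid X)]}{n} \leq 2\alpha_b^2 + 8\kappa^2\tau + \frac{4\kappa}{K} \left( \Lambda + e^{K^2/(2\tau)} \alpha_b \right).
\]
Let $b \to \infty$, then $K \to \infty$, and finally $\tau \to 0$. \qed

\noindent {\bf Proof of Lemma \ref{lem:letters}:} The idea is that a letter has almost no effect on $D_n$ when its site belongs to a very strong pair. By Lemma \ref{lem:gauss}, conditioning on such a pair barely changes $\E[D_n \mid X]$ at most sites.

Write $i' = i+s+1$. For $M \geq 1$, let $\cE_i$ be the event $\{g_{ii'} \geq M\}$, and let $p = \Pm(\cE_i) > 0$. We first show that
\begin{equation}
\E\big[ \, |\Delta_i (F(J) - \eps_{ii'})| \; \big| \; \cE_i \big] \leq \omega(M) \label{hide}
\end{equation}
for every interval $J \supset [i,i']$. Here $\omega(M)$ does not depend on $i$ or $J$, and tends to zero as $M \to \infty$.

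Let $F^0$ be the free energy of the structures on $J$ which do not contain $(i,i')$. Let $F^1$ be the free energy of those which do contain it, with the energy of this pair left out. Setting $T = F^0 - F^1$, we have
\[
F(J) = \eps_{ii'} + F^1 + \rho, \qquad \rho = \beta^{-1} \log\big( 1 + e^{\beta(T - \eps_{ii'})} \big),
\]
where $\rho = (T - \eps_{ii'})_+$ if $\beta = \infty$. Since $F^0 \leq F(J)$ and $F^1 \geq F(J \setminus [i,i'])$, Lemmas \ref{lem:insert} and \ref{lem:delete} give
\[
\E[T_+] \leq m_{|J|} - m_{|J|-s-2} \leq C.
\]
The variable $T$ does not depend on $g_{ii'}$, so $\Pm(T > \kappa M/2 \mid \cE_i) \leq C/M$. On the event $\cE_i \cap \{T \leq \kappa M/2\}$ we have $T - \eps_{ii'} \leq w - \kappa M/2$. On that event, therefore, $\rho \leq \rho_M$ for a deterministic number $\rho_M$ which tends to zero. Thus
\[
\E[\min(\rho,4w) \mid \cE_i] \leq \rho_M + C/M.
\]
Because $F^1$ does not depend on $X_i$, we have $\Delta_i(F(J) - \eps_{ii'}) = \Delta_i \rho$, and in particular $|\Delta_i \rho| \leq 4w$. Let $\rho'$ be the value of $\rho$ after $X_i$ is replaced by $X_i'$. Both $\rho$ and $\rho'$ are nonnegative, so
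\[
|\Delta_i\rho| \leq \min(\rho,4w) + \min(\rho',4w).
\]
This proves (\ref{hide}), with $\omega(M) = 2(\rho_M + C/M)$.

Now let $1 \leq i \leq n - s - 1$, so that $\cE_i \in \cF_{[n]}$. By (\ref{PsiN}), the variable $\Delta_i(\Psi_{[n]}^N - \eps_{ii'})$ is an average of conditional expectations of the variables $\Delta_i(F(J) - \eps_{ii'})$, given $\cF_{[n]}$ and $X_i'$. By Jensen's inequality and convergence in $L^2$, the bound (\ref{hide}) therefore holds with $\Psi_n$ in place of $F(J)$. It also holds for $F_n$. The term $\eps_{ii'}$ cancels in the difference, and we obtain
\begin{equation}
\E\big[ \, |\Delta_i D_n| \; \big| \; \cE_i \big] \leq 2\omega(M). \label{hideD}
\end{equation}
Define two functions of the letters by
\[
U = \E[D_n \mid X], \qquad U_i = p^{-1} \E[D_n \mathbf{1}_{\cE_i} \mid X].
\]
Since $|\Delta_i D_n| \leq 4w$, the bound (\ref{hideD}) implies
\begin{equation}
\E[(\Delta_i U_i)^2] \leq 8w\, \omega(M). \label{Ui}
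\end{equation}
Given $X$, the variables $\mathbf{1}_{\cE_i} - p$ are centered and orthogonal, with variance at most $p$. Also $U_i - U = p^{-1}\E[D_n (\mathbf{1}_{\cE_i} - p) \mid X]$. Bessel's inequality yields
\begin{equation}
\sum_{i=1}^{n-s-1} (U_i - U)^2 \leq p^{-1} \Var(D_n \mid X). \label{bessel}
\end{equation}
We apply Lemma \ref{lem:ES} to $U$. For $i \leq n-s-1$ we write $\Delta_i U = \Delta_i U_i + \Delta_i(U - U_i)$, and for the last $s+1$ sites we use $|\Delta_i U| \leq 4w$. By (\ref{Ui}) and (\ref{bessel}),
\[
\Var(U) \leq 8w\, \omega(M)\, n + 2p^{-1}\, \E[\Var(D_n \mid X)] + C.
\]
Lemma \ref{lem:gauss} now gives $\limsup_n \Var(U)/n \leq 8w\,\omega(M)$. Let $M \to \infty$. \qed

\subsection*{Proof of Theorem \ref{theo:clt}}

By Lemmas \ref{lem:gauss} and \ref{lem:letters}, $\Var(D_n) = o(n)$. Lemma \ref{lem:smallo} then gives $\delta_n = o(\sqrt n)$, which is the first assertion. By (\ref{decomp}),
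\[
\| F_n - \gamma n - \Psi_n \|_2^2 = \Var(D_n) + \delta_n^2 = o(n).
\]
The other two assertions follow from Lemma \ref{lem:consistent}. Finally, $F_{s+2} \geq \eps_{1,s+2}$ is unbounded. So (\ref{nondeg}) holds, and $\sigma > 0$ by (\ref{sigmapos}). \qed

\subsection*{Proof of Theorem \ref{theo:general} and Corollary \ref{cor:WC}}

Part (i) is Lemma \ref{lem:rate}, and the upper bound in (ii) comes from Lemma \ref{lem:conc}. For the lower bound, (\ref{decomp}) and Lemma \ref{lem:rate} give $F_n - m_n \leq \Psi_n + \Lambda\sqrt n$. Let $x_- = \max(-x,0)$, and let $Y$ be standard normal. By Lemma \ref{lem:consistent},
\[
\liminf_{n \to \infty} \frac{\Var(F_n)}{n} \geq \liminf_{n \to \infty} \E\big[ ( n^{-1/2}\Psi_n + \Lambda )_-^2 \big] \geq \E\big[ (\sigma Y + \Lambda)_-^2 \big].
\]
The right side is positive, by (\ref{sigmapos}).

For (iii), observe that $m_{2n} - 2m_n = 2\delta_n - \delta_{2n}$. Since $\delta_n = o(n)$, we have
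\[
\delta_n = \sum_{j \geq 0} 2^{-j-1} \big( 2\delta_{2^j n} - \delta_{2^{j+1} n} \big).
\]
So $m_{2n} - 2m_n = o(\sqrt n)$ if and only if $\delta_n = o(\sqrt n)$. If this holds, then $D_n/\sqrt n \to 0$ in $L^1$, and $(F_n - \gamma n)/\sqrt n \to N(0,\sigma^2)$ in law by (\ref{decomp}). Conversely, the sequence $(F_n - \gamma n)/\sqrt n$ is bounded in $L^2$ by (i) and Lemma \ref{lem:conc}. If it has a centered limit in law, then its mean $-\delta_n/\sqrt n$ tends to zero. This proves Theorem \ref{theo:general}.

For the corollary we must verify (\ref{nondeg}). Suppose first that $\beta = \infty$. By Theorem 1 of \cite{GK}, for $r \geq 2$ and $s = 0$ the mean fraction of unpaired sites in an optimal structure converges to a positive limit. That is, $\gamma < 1/2$. Increasing $s$ can only decrease $\gamma$. The word consisting of $j+s$ copies of a letter followed by $j$ copies of its complement has $F = j$, and $j > \gamma(2j+s)$ for large $j$.

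Now let $\beta < \infty$. For $x > 0$, put
\[
z_n(x) = \sum_{S \in \mathcal{S}([n])} x^{|S|}, \qquad \varphi(x) = \lim_{n \to \infty} \frac1n \log z_n(x).
\]
The limit exists by supermultiplicativity, and $(s+2)^{-1}\log(1+x) \leq \varphi(x) \leq \log(1 + 2\sqrt x)$. As a function of $\log x$, $\varphi$ is convex, nondecreasing and positive, and it tends to zero at $-\infty$. Hence it is strictly increasing.

Let $x_r = (e^\beta + (2r-1)e^{-\beta})/(2r)$. The pairs of a structure are disjoint, so $\E[e^{\beta F_n}] = z_n(x_r)$. Jensen's inequality gives $\beta\gamma \leq \varphi(x_r)$. By the same identity with $r=1$, some word of length $l$ in a single complementary pair of letters has $e^{\beta F} \geq z_l(x_1)$. Since $x_1 > x_r$, this word has $F > \gamma l$ when $l$ is large. \qed

\section{Estimates for the mean free energy} \label{sec:mean}

Both bounds on $\delta_n$ come from a recursion, obtained by combining Lemma \ref{lem:split} with concentration. A union bound over all intervals, in the manner of \cite{Al}, loses a factor $\sqrt{\log n}$. We avoid this loss by rounding the intervals to a coarse grid. Throughout this section,
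\[
G(A) = F(A) - \gamma|A|, \qquad \tilde F(A) = F(A) - m_{|A|} = G(A) + \delta_{|A|}.
\]

\subsection*{A recursion for $\delta_n$}

A \emph{splitting} of $n$ is a pair of integers $n_1, n_2 \in [n/3, 3n/4]$ with $n_1 + n_2 \geq n$. Let $n \geq n_*$ and $1 \leq k \leq n/48$. Divide $[n]$ into consecutive \emph{cells} of length $k$, the last of which may be shorter. For an interval $I$ as in Lemma \ref{lem:split}, let $A_1$ be the union of the cells which meet $I$, and let $A_2$ be the union of the cells which meet $[n] \setminus I^\circ$.

The sets $A_1$ and $A_2$ cover $[n]$ and share at most $s+2$ cells. Their sizes lie between $n/3$ and $2n/3 + s + 2k \leq 3n/4$, so they form a splitting of $n$. Since $A_1$ and $[n] \setminus A_2$ are intervals of cells, at most $(2n/k)^4$ pairs $(A_1,A_2)$ arise in this way. Let $M_{n,k}$ be the maximum of $\tilde F(A_1) + \tilde F(A_2)$ over these pairs. By Lemma \ref{lem:conc},
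\begin{equation}
\E[M_{n,k}] \leq C\sqrt{n \log(n/k)}. \label{Mbound}
\end{equation}

\begin{lem} \label{lem:recursion}
For $n \geq n_*$ and $1 \leq k \leq n/48$, there is a splitting of $n$ such that
\begin{equation}
\delta_{n_1} + \delta_{n_2} \leq \delta_n + \E[M_{n,k}] + 8 \sum_{q \geq 0: \, 2^q \leq k} \delta_{2^q} + C\sqrt{k \log(n/k)} + C\log n. \label{recursion}
\end{equation}
\end{lem}

\begin{lem} \label{lem:descent}
Let $\theta \in [1/2,3/4]$, $B \geq 0$ and $n_0 \geq 1$. Suppose that every $n \geq n_0$ has a splitting with $\delta_{n_1} + \delta_{n_2} \leq \delta_n + Bn^\theta$. Then $\delta_n \leq 100 B n^\theta + \gamma n_0$ for all $n$.
\end{lem}

\noindent {\bf Proof of Lemma \ref{lem:recursion}:} Let $R \geq 0$ be the maximum of $-G(J)$ over all intervals $J \subset [n]$ with $0 \leq |J| \leq k$. Each of the sets $A_1 \setminus I$ and $A_2 \cap I^\circ$ is a disjoint union of at most two such intervals. By Lemma \ref{lem:insert},
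\[
G(I) \leq G(A_1) + 2R, \qquad G([n] \setminus I^\circ) \leq G(A_2) + 2R.
\]
Since $|I| + |[n] \setminus I^\circ| = n+s$, Lemma \ref{lem:split} gives
\[
G([n]) \leq M_{n,k} - \min_{(A_1,A_2)} \big( \delta_{|A_1|} + \delta_{|A_2|} \big) + 4R + \gamma s + 2\beta^{-1}\log n.
\]
The left side has mean $-\delta_n$, so it remains to bound $\E[R]$.

Every interval of length at most $k$ is a disjoint union of dyadic intervals $(j2^q, (j+1)2^q]$, with at most two of each length $2^q \leq k$. There are at most $n2^{-q}$ dyadic intervals $J$ of length $2^q$ in $[n]$, and $-G(J) = \delta_{2^q} - \tilde F(J)$ for each of them. By Lemmas \ref{lem:insert} and \ref{lem:conc},
\[
\E[R] \leq 2 \sum_{2^q \leq k} \Big( \delta_{2^q} + C\sqrt{2^q \log(n2^{-q})} \Big) \leq 2\sum_{2^q \leq k} \delta_{2^q} + C\sqrt{k\log(n/k)}.
\]
This proves (\ref{recursion}). \qed

\noindent {\bf Proof of Lemma \ref{lem:descent}:} For $N \geq n_0$, let $N'$ be the member of the splitting of $N$ for which $\delta_{N'}/N'$ is smaller. The two members add up to at least $N$, so
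\[
\frac{\delta_{N'}}{N'} \leq \frac{\delta_N}{N} + BN^{\theta - 1}, \qquad \frac N3 \leq N' \leq \frac{3N}{4}.
\]
Fix $n \geq n_0$. Starting from any $N > n$, iterate the map $N \mapsto N'$ until it first gives a value $l \leq n$. Then $l > n/3$, and
\[
\frac{\delta_l}{l} \leq \frac{\delta_N}{N} + Bn^{\theta-1} \sum_{j \geq 0} (3/4)^{j/4} \leq \frac{\delta_N}{N} + 15Bn^{\theta-1}.
\]
As $N \to \infty$ we have $\delta_N/N \to 0$, while $l$ takes only finitely many values. Hence some $l \in (n/3,n]$ satisfies $\delta_l \leq 15Bn^\theta$. By subadditivity,
\[
\delta_n \leq 15Bn^\theta + \delta_{n-l}, \qquad n - l \leq 2n/3.
\]
We repeat this step until the remainder is less than $n_0$. The result is
\[
\delta_n \leq 15Bn^\theta \sum_{j \geq 0} (2/3)^{j/2} + \gamma n_0 \leq 100Bn^\theta + \gamma n_0.
\]
For $n < n_0$ the bound follows from $\delta_n \leq \gamma n$. \qed

\subsection*{Proof of Lemma \ref{lem:rate}}

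For $\theta \in (1/2,3/4]$, let $\Lambda_\theta = \sup_{n \geq 1} \delta_n/n^\theta$. With $k = 1$, the bounds (\ref{Mbound}) and (\ref{recursion}) give $\delta_{n_1} + \delta_{n_2} \leq \delta_n + C\sqrt{n\log n}$. By Lemma \ref{lem:descent}, $\Lambda_\theta$ is finite.

Next, let $\eta = 5600^{-2}$ and $n_0 = \max(n_*,\eta^{-1})$. For $n \geq n_0$ take $k = \lfloor \eta n \rfloor$, so that $n/k \leq 2/\eta$. We have
\[
8\sum_{2^q \leq k} \delta_{2^q} \leq \frac{8\Lambda_\theta k^\theta}{1 - 2^{-1/2}} \leq 28 \sqrt\eta\, \Lambda_\theta\, n^\theta.
\]
By (\ref{Mbound}), the other error terms in (\ref{recursion}) add up to at most $C_1\sqrt n$, where $C_1$ does not depend on $\theta$. Lemma \ref{lem:descent} now gives
\[
\Lambda_\theta \leq 100 \big( C_1 + 28\sqrt\eta\, \Lambda_\theta \big) + \gamma n_0 = 100C_1 + \gamma n_0 + \frac12 \Lambda_\theta.
\]
Since $\Lambda_\theta$ is finite, it is at most $\Lambda := 200C_1 + 2\gamma n_0$. Thus $\delta_n \leq \Lambda n^\theta$ for every $\theta \in (1/2,3/4]$, and we let $\theta$ decrease to $1/2$. \qed

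\subsection*{Proof of Lemma \ref{lem:smallo}}

Fix $\eta \in (0,1/48)$ and take $k = \lfloor \eta n \rfloor$. The number of cells then stays bounded as $n \to \infty$. The hypothesis allows us to improve (\ref{Mbound}). For a union $A$ of cells, let
\[
Z(A) = \tilde F(A) - \sum_{Q \subset A} \tilde F(Q),
\]
where $Q$ runs over the cells. The law of $Z(A)$ is unchanged if we relabel $A$ as an interval, divided into subintervals of the same lengths as the cells. For any interval $I$ we have $\tilde F(I) = \Psi_I - (D_I - \E[D_I])$, and $D_I$ has the law of $D_{|I|}$. So by (\ref{pyth}),
\[
\|Z(A)\|_2 \leq \Big( v_{|A|} - \sum_{Q \subset A} v_{|Q|} \Big)^{1/2} + \Var(D_{|A|})^{1/2} + \sum_{Q \subset A} \Var(D_{|Q|})^{1/2}.
\]
Both $\max_{l \leq n} (\sigma^2 l - v_l)$ and $\max_{l \leq n} \Var(D_l)$ are $o(n)$. Hence $\|Z(A)\|_2 = o(\sqrt n)$, uniformly in $A$. There are boundedly many sets $A$, so $\E[\max_A |Z(A)|] = o(\sqrt n)$.

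Recall that $A_1$ and $A_2$ cover $[n]$ and share at most $s+2$ cells. Therefore
\[
M_{n,k} \leq \sum_Q \tilde F(Q) + (s+2) \max_Q \tilde F(Q)_+ + 2\max_A |Z(A)|.
\]
The first sum is over all cells and has mean zero. By Lemma \ref{lem:conc},
\[
\E[M_{n,k}] \leq C\sqrt{k\log(n/k)} + o(\sqrt n).
\]
We insert this in (\ref{recursion}), and use Lemma \ref{lem:rate} to bound the sum over $q$ by $C\sqrt k$. The hypothesis of Lemma \ref{lem:descent} then holds for some $n_0$ depending on $\eta$, with $\theta = 1/2$ and $B = C\sqrt{\eta\log(2/\eta)}$. The constant $C$ does not depend on $\eta$. We conclude that
\[
\limsup_{n \to \infty} \frac{\delta_n}{\sqrt n} \leq C\sqrt{\eta\log(2/\eta)},
\]
and the lemma follows by letting $\eta \to 0$. \qed

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and J. Wehr. Rounding effects of quenched randomness on first-order phase transitions. {\em Comm. Math. Phys.} 130 (1990), 489--528.

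\bibitem{Al} K. S. Alexander. The rate of convergence of the mean length of the longest common subsequence. {\em Ann. Appl. Probab.} 4 (1994), 1074--1082.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. {\em Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BH} R. Bundschuh and T. Hwa. Statistical mechanics of secondary structures formed by random RNA sequences. {\em Phys. Rev. E} 65 (2002), 031903.

\bibitem{Ch} S. Chatterjee. Central limit theorem for the free energy of the random field Ising model. {\em J. Stat. Phys.} 175 (2019), 185--202.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer. Some intersection theorems for ordered sets and graphs. {\em J. Combin. Theory Ser. A} 43 (1986), 23--37.

\bibitem{CFKK} P. Clote, F. Ferr\'e, E. Kranakis and D. Krizanc. Structural RNA has lower folding energy than random RNA of the same dinucleotide frequency. {\em RNA} 11 (2005), 578--591.

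\bibitem{CKKS} P. Clote, E. Kranakis, D. Krizanc and L. Stacho. Asymptotic expected number of base pairs in optimal secondary structure for random RNA using the Nussinov--Jacobson energy model. {\em Discrete Appl. Math.} 155 (2007), 759--787.

\bibitem{ES} B. Efron and C. Stein. The jackknife estimate of variance. {\em Ann. Statist.} 9 (1981), 586--596.

\bibitem{GK} S. Gadgil and M. Krishnapur. Random words in free groups, non-crossing matchings and RNA secondary structures. arXiv:2007.12109.

\bibitem{JR} E. Y. Jin and C. M. Reidys. Central and local limit theorems for RNA structures. arXiv:0707.4281.

\bibitem{Ki} J. F. C. Kingman. The ergodic theory of subadditive stochastic processes. {\em J. Roy. Statist. Soc. Ser. B} 30 (1968), 499--510.

\bibitem{KMM} F. Krzakala, M. M\'ezard and M. M\"uller. Nature of the glassy phase of RNA secondary structure. {\em Europhys. Lett.} 57 (2002), 752.

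\bibitem{LW} M. L\"assig and K. J. Wiese. Freezing of random RNA. {\em Phys. Rev. Lett.} 96 (2006), 228101.

\bibitem{Mc} J. S. McCaskill. The equilibrium partition function and base pair binding probabilities for RNA secondary structure. {\em Biopolymers} 29 (1990), 1105--1119.

\bibitem{NJ} R. Nussinov and A. B. Jacobson. Fast algorithm for predicting the secondary structure of single-stranded RNA. {\em Proc. Natl. Acad. Sci. USA} 77 (1980), 6309--6313.

\bibitem{St} J. M. Steele. An Efron--Stein inequality for nonsymmetric statistics. {\em Ann. Statist.} 14 (1986), 753--758.

\bibitem{Wa} S. Warris, S. Boymans, I. Muiser, M. Noback, W. Krijnen and J.-P. Nap. Fast selection of miRNA candidates based on large-scale pre-computed MFE sets of randomized sequences. {\em BMC Res. Notes} 7 (2014), 34.

\bibitem{XW} M. Xiong and M. S. Waterman. A phase transition for the minimum free energy of secondary structures of a random RNA. {\em Adv. in Appl. Math.} 18 (1997), 111--132.

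\end{thebibliography}

\end{document}
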